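\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[utf8]{inputenc}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}

\DeclareMathOperator{\reg}{reg}
\newcommand{\mon}[1]{\langle #1\rangle}

\begin{document}

\title[Linear powers without linear quotients]{Linear powers of edge ideals without linear quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a gapfree graph $G$ such that $I(G)^2$ has a linear resolution over every field but does not have linear quotients. The obstruction comes from a fundamental group. We also disprove the conjecture of Erey, Faridi, H\`a, Hibi, Kara and Morey on efficient orderings: there is an edge ideal whose square has linear quotients, but for which no ordering of the square and of the edges produces a linear quotients ordering of the cube. The construction rests on a preservation theorem for adding a whole graph inside an independent set. Along the way, we show that all powers $I(G)^q$, $q\geq2$, of a gapfree, locally linear graph have linear quotients.
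\end{abstract}

\maketitle

\section*{Introduction}

A monomial ideal has \emph{linear quotients} if its minimal generators can be listed as $u_1,\ldots,u_m$ in such a way that every colon ideal $(u_1,\ldots,u_{i-1}):u_i$ is generated by variables. When the generators have a common degree, such a list certifies that the ideal has a linear resolution over every field. This paper asks whether the certificate always exists for powers of edge ideals, and whether it can be built recursively when it does.

Let $G$ be a finite simple graph whose vertices are the variables of a polynomial ring over a field $K$. Its \emph{edge ideal} $I(G)$ is generated by the products $xy$ with $\{x,y\}\in E(G)$. By Fr\"oberg's theorem \cite{F}, $I(G)$ has a linear resolution exactly when $G$ is \emph{co-chordal}, that is, when its complement is chordal. Herzog, Hibi and Zheng \cite{HHZ} proved that $I(G)$ then has linear quotients, and the same holds for all its powers \cite[Chapter~10]{HH}. For the first power, the two properties therefore coincide.

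A graph is \emph{gapfree} if no four of its vertices induce two disjoint edges. This is necessary for some power of $I(G)$ to have a linear resolution, and Nevo and Peeva \cite{NP} conjectured that it suffices for all large powers. Minh and Vu \cite{MV} showed that
\begin{equation}\label{eq:MV}
I(G)^2\text{ has a linear resolution}\iff G\text{ is gapfree and }\reg I(G)\leq3 .
\end{equation}
The Nevo--Peeva conjecture was recently proved by Dupont Garc\'ia \cite{DG} and by H\`a \cite{Ha}. In fact, every gapfree graph with an edge satisfies
\begin{equation}\label{eq:reg}
\reg I(G)^q=\max\{2q,\ \reg I(G)+q-1\}\qquad(q\geq1);
\end{equation}
see \cite[Theorem~1.1]{DM}. Thus the first power with a linear resolution is known exactly.

Less is known about linear quotients. Erey, H\`a, Hibi, Kara and Morey \cite{EHHKM} established them for all $q\geq2$ when $G$ is gapfree with matching number $3$. Chau \cite{Chau} established them for every gapfree graph and all large $q$. These results suggest that linear quotients begin at the same power as linear resolutions. One must exclude dependence on the field, since a resolution that is linear in one characteristic may fail to be linear in another. Our first result shows that the suggestion is false even then.

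\begin{maintheorem}\label{t:square}
There is a gapfree graph $G$ such that, over every field, $\reg I(G)=3$ and $I(G)^2$ has a linear resolution, but $I(G)^2$ does not have linear quotients.
\end{maintheorem}

As a consequence, we obtain a monomial ideal all of whose powers have linear resolutions over every field, while none has linear quotients (Corollary~\ref{c:nopower}).

A local condition on regularity, by contrast, does force linear quotients. Following Banerjee, Kara and H\`a \cite{BKH}, call $G$ \emph{locally linear} if $G-N[x]$ is co-chordal for every vertex $x$, where $N[x]$ is the closed neighborhood. They proved that $I(G)^q$ has a linear resolution for $q\geq2$ when $G$ is gapfree and locally linear. We strengthen their conclusion, which gives one answer to \cite[Question~5.3]{EHHKM}.

\begin{maintheorem}\label{t:local}
If $G$ is gapfree and locally linear, then $I(G)^q$ has linear quotients for all $q\geq2$.
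\end{maintheorem}

Erey, Faridi, H\`a, Hibi, Kara and Morey conjectured that linear quotients pass from $I(G)^q$ to all higher powers \cite[Conjecture~1.2]{EFHHKM}. They also proposed a mechanism. Given a linear quotients ordering $u_1,\ldots,u_m$ of $I(G)^q$, number the edges $e_1,e_2,\ldots$ in the order in which their $q$th powers occur, and form the list
\[
u_1e_1,\ \ldots,\ u_me_1,\ u_1e_2,\ \ldots,\ u_me_2,\ \ldots
\]
with repetitions removed. Their Conjecture~4.1 asserts that this \emph{efficient ordering}, and each of its iterates, has linear quotients. A recursion of this shape handles the exceptional graph in \cite{EHHKM}. Two other natural methods are to extend an ordering from an induced subgraph and to use a monomial order. Our last theorem gives graphs for which all three methods fail.

\begin{maintheorem}\label{t:blocks}
For every $d\geq3$ there is a gapfree graph $G$ such that $I(G)^2$ has linear quotients and the following statements hold.
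\begin{enumerate}[\rm(a)]
\item If $2\leq s\leq d$ and $e$ is an edge, then no linear quotients ordering of $I(G)^s$ begins with the generators of $e\,I(G)^{s-1}$.
\item If $2\leq s\leq d$ and $x$ is a vertex, then no linear quotients ordering of $I(G)^s$ begins with the generators of $I(G-x)^s$.
\item For no $s\geq1$ does a monomial order induce a linear quotients ordering of $I(G)^s$.
\end{enumerate}
\end{maintheorem}

Part (a) with $s=3$ disproves \cite[Conjecture~4.1]{EFHHKM}. It also shows that the conjecture cannot be repaired by choosing the ordering of the square, or of the edges, more carefully. We do not settle \cite[Conjecture~1.2]{EFHHKM} itself.

Section~\ref{s:cones} restates linear quotients in terms of partitions of monomials. Section~\ref{s:pi} derives a necessary condition on a fundamental group. Section~\ref{s:square} combines it with a theorem of Gerstenhaber and Rothaus to prove Theorem~\ref{t:square}. Theorem~\ref{t:local} is proved in Section~\ref{s:local}. Section~\ref{s:adding} contains the preservation theorem, which we apply repeatedly in Section~\ref{s:blocks} to prove Theorem~\ref{t:blocks}.

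\section{Linear quotients and partitions into cones}\label{s:cones}

We use the familiar description of linear quotients by prime filtrations; compare \cite{Dress,HH}. Let $V$ be the set of variables, and identify a monomial ideal with its set of monomials. For $Z\subseteq V$, write $(Z)$ for the ideal generated by $Z$, and $\mon Z$ for the set of monomials in the variables of $Z$. A \emph{cone} with \emph{apex} $u$ is a set $u\mon Z$.

An ordered partition $M=M_1\sqcup\cdots\sqcup M_r$ of a set of monomials is \emph{admissible} if $m\in M_i$, $m'\in M_j$ and $m\mid m'$ imply $j\leq i$. We say that $M$ is \emph{$d$-filtered} if it has an admissible partition into cones with apexes of degree $d$. The empty set is $d$-filtered.

\begin{lemma}\label{l:cones}
A monomial ideal generated in degree $d$ has linear quotients if and only if it is $d$-filtered. In a linear quotients ordering, the monomials whose first dividing generator is $u$ form a cone with apex $u$.
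\end{lemma}

\begin{proof}
The equality $(u_1,\ldots,u_{i-1}):u_i=(V\setminus Z)$ says precisely that
\[
(u_1,\ldots,u_i)\setminus(u_1,\ldots,u_{i-1})=u_i\mon Z .
\]
Conversely, in an admissible partition of an ideal into cones, the union of the first $i$ cones is the ideal generated by their apexes.
\end{proof}

The following rules are immediate, and we use them without comment.
\begin{enumerate}[(i)]
\item A set with an admissible partition into $d$-filtered sets is $d$-filtered.
\item If $M$ is $d$-filtered, then so is $M\cap\mon W$, and $uM$ is $(d+\deg u)$-filtered.
\item If $M$ is $d$-filtered and $M'$ is $d'$-filtered in a disjoint set of variables, then $MM'$ is $(d+d')$-filtered. Here pairs of cones are ordered lexicographically.
\item Partitioning monomials by their first divisor in a fixed list is admissible. In particular, $(P)\cap\mon W$ is $1$-filtered for all $P,W\subseteq V$.
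\end{enumerate}

The next lemma builds a filtration one variable at a time.

\begin{lemma}\label{l:variable}
Let $J$ be a proper monomial ideal. If $(J:x)\setminus J$ is $(d-1)$-filtered for every variable $x$, then $J$ is $d$-filtered.
\end{lemma}

\begin{proof}
Fix $x$, and put $J'=J\cap\mon{V\setminus\{x\}}$ and $M=(J:x)\setminus J$. By induction on $|V|$, the set $J'$ is $d$-filtered. Hence so is the ideal $J'\mon x$, which we place first.

Every other monomial of $J$ is uniquely of the form $x^im$ with $i\geq1$ and $m\in M$. Each cone $u\mon Z$ of $M$ has $x\notin Z$. Replace it by $xu\mon{Z\cup\{x\}}$, and list the new cones by increasing $\deg_xu$, keeping the old order in case of a tie. Suppose that $x^im\mid x^{i'}m'$ with $m,m'\in M$. Then $\deg_xm'\leq\deg_xm$, since otherwise $xm\mid m'$. If equality holds, then $m\mid m'$. So the new partition is admissible.
\end{proof}

\section{An obstruction from the fundamental group}\label{s:pi}

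It is classical that a nontrivial fundamental group can prevent a Cohen--Macaulay complex from being shellable. That argument concerns the Alexander dual of an ideal. We work instead with Stanley--Reisner complexes, where a step of a linear quotients ordering removes an interval of faces; see \cite{BF} for the squarefree case.

For $F\subseteq V$, let $x_F$ be the product of the variables in $F$. For a monomial ideal $J$ and a monomial $v$, define the simplicial complex
\[
Y_v(J)=\{F\subseteq V: vx_F\notin J\}.
\]
Note that $F$ may contain variables dividing $v$. We write $\chi$ for the Euler characteristic.

\begin{theorem}\label{t:pi}
Let $J$ be generated in degree $d\geq3$ and have linear quotients. Let $v$ be a monomial of degree $d-3$, and put $Y=Y_v(J)$. Then $\pi_1(Y)$ is the normal closure of $1-\chi(Y)$ elements.
\end{theorem}

\begin{proof}
Let $u_1,\ldots,u_m$ be a linear quotients ordering with cones $u_i\mon{Z_i}$, and put $Y_i=Y_v((u_1,\ldots,u_i))$. Then
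\[
Y=Y_m\subseteq Y_{m-1}\subseteq\cdots\subseteq Y_0,
\]
where $Y_0$ is the full simplex. For degree reasons, every $Y_i$ contains the complete graph on $V$, and so is connected.

The faces in $Y_{i-1}\setminus Y_i$ are the sets $F$ with $vx_F\in u_i\mon{Z_i}$. This condition can be tested separately for each variable. Hence $Y_{i-1}\setminus Y_i$ is either empty or an interval $\{F:\sigma\subseteq F\subseteq\tau\}$.

If $\sigma\neq\tau$, then $\tau$ is the only facet of $Y_{i-1}$ containing $\sigma$, and $Y_{i-1}$ collapses onto $Y_i$.

Suppose that $\sigma=\tau$. If a variable $z$ divided $vx_\sigma/u_i$, then $z\in Z_i$, and both $\sigma\cup\{z\}$ and $\sigma\setminus\{z\}$ would lie in the interval. Thus $vx_\sigma=u_i$, and $|\sigma|=3$. So $Y_{i-1}$ is obtained from $Y_i$ by attaching a triangle along its boundary. This raises $\chi$ by one and divides the fundamental group by the normal closure of one element.

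Since $\chi(Y_0)=1$, there are exactly $1-\chi(Y)$ steps of the second kind. Since $\pi_1(Y_0)$ is trivial, the result follows.
\end{proof}

\section{Proof of Theorem \ref{t:square}}\label{s:square}

We need two known results. A simplicial complex is \emph{flag-no-square} if it is the clique complex of a graph without induced $4$-cycles. We write $\mathbb F_k$ for the free group of rank $k$.

\begin{lemma}[Dranishnikov \cite{Dr}; see also \cite{PS}]\label{l:fns}
Every finite $2$-dimensional simplicial complex has a flag-no-square subdivision.
\end{lemma}

\begin{lemma}[Gerstenhaber--Rothaus \cite{GR}]\label{l:GR}
Let $\pi$ be a finite group, and let $r_1,\ldots,r_k\in\pi*\mathbb F_k$. Suppose that the $k\times k$ matrix of exponent sums of the free generators in the $r_i$ is nonsingular. Then $\pi$ embeds in the quotient of $\pi*\mathbb F_k$ by the normal closure of $r_1,\ldots,r_k$.
\end{lemma}

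\begin{proof}[Proof of Theorem \ref{t:square}]
The binary icosahedral group $\pi$, of order $120$, has the presentation
\[
\langle a,b\mid a^5(ab)^{-2},\ b^3(ab)^{-2}\rangle .
\]
Its exponent sum matrix $\left(\begin{smallmatrix}3&-2\\-2&1\end{smallmatrix}\right)$ has determinant $-1$. So the presentation complex is acyclic over every field. By Lemma~\ref{l:fns}, it has a flag-no-square triangulation $\Delta$.

Let $w$ be a new vertex, and put $V=V(\Delta)\cup\{w\}$. Let $G$ be the graph on $V$ whose edges are all pairs that are not edges of $\Delta$. In particular, $w$ is adjacent to every other vertex. Write $I=I(G)$.

The complement of $G$ has no induced $4$-cycle, so $G$ is gapfree. The Stanley--Reisner complex of $I$ consists of $\Delta$ and an isolated vertex. It has dimension $2$ and carries no nonzero $2$-cycle over any field. Hence none of its subcomplexes has homology in degree $2$ or higher, and Hochster's formula gives $\reg I\leq3$. By \eqref{eq:MV}, the ideal $I^2$ has a linear resolution over every field.

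We now compute $Y=Y_w(I^2)$. For $F\subseteq V(\Delta)$ we have
\[
wx_F\in I^2\iff |F|\geq3\text{ and }F\notin\Delta,
\qquad
w^2x_F\in I^2\iff|F|\geq2 .
\]
Thus $Y$ is the union of $\Delta$ and the complete graph on $V$. It is homotopy equivalent to the wedge of $\Delta$ with some number $k$ of circles. Therefore
\[
\pi_1(Y)=\pi*\mathbb F_k\qquad\text{and}\qquad1-\chi(Y)=k .
\]

Suppose that $I^2$ has linear quotients. By Theorem~\ref{t:pi}, the group $\pi*\mathbb F_k$ is the normal closure of $k$ elements. Their exponent sum vectors generate $\mathbb Z^k$, so they form a nonsingular matrix. Lemma~\ref{l:GR} now embeds $\pi$ in the trivial group, a contradiction.

Finally, $\reg I\neq2$, since otherwise $G$ would be co-chordal and $I^2$ would have linear quotients.
\end{proof}

For edge ideals, Chau's theorem shows that large powers have linear quotients whenever they have linear resolutions. This does not extend to higher degree. The following corollary is the only statement in this paper whose proof uses \eqref{eq:reg}.

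\begin{corollary}\label{c:nopower}
There is a monomial ideal $L$, generated in degree $5$, such that every power $L^k$, $k\geq1$, has a linear resolution over every field and none has linear quotients.
\end{corollary}

\begin{proof}
Let $J=I(G)^2$ with $G$ as in Theorem~\ref{t:square}. By \eqref{eq:reg}, all powers of $J$ have linear resolutions. Choose a minimal generator $u$ of $J$ and new variables $x,y$, and put $L=(xu)+yJ$. Then
\[
L^k=A_0+\cdots+A_k,\qquad\text{where }A_j=(xu)^{k-j}y^jJ^j .
\]
For $j<k$ we have $yA_j\subseteq A_{j+1}$, and therefore $A_j\cap(A_{j+1}+\cdots+A_k)=yA_j$. Now $\reg A_j=5k$ and $\reg yA_j=5k+1$. The exact sequence for a sum of two ideals and descending induction on $j$ give $\reg L^k=5k$.

Every generator of $L^k$ that divides a monomial in $(xu)^{k-1}y\mon V$ lies in $A_1$. If $L^k$ had linear quotients, then intersecting its cones with $(xu)^{k-1}y\mon V$ would show that $J$ is $4$-filtered. This contradicts Theorem~\ref{t:square}.
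\end{proof}

\section{Locally linear graphs}\label{s:local}

We study the colon ideals $I^{q+1}:u$ through alternating paths, which correspond to the even-connections of Banerjee \cite{Ban}. Colon ideals of this kind are also the main tool in \cite{BKH}.

A vertex is \emph{simplicial} if its neighbors form a clique. We use the following standard form of Dirac's theorem \cite{Dirac}. Every nonempty chordal graph has a simplicial vertex. If a vertex $x$ has a non-neighbor, then some non-neighbor of $x$ is simplicial.

\begin{setting}\label{set:local}
Let $G$ be gapfree and locally linear, and write $I=I(G)$. Let $u$ be a minimal generator of $I^q$, where $q\geq1$, and put $J=I^{q+1}:u$.

Form $\widehat G$ by replacing each vertex $z$ with $\deg_zu+4$ pairwise nonadjacent copies, two copies being adjacent when their originals are. This graph is again gapfree and locally linear. Write $V(\widehat G)=U\sqcup X$, where $X$ contains four copies of each vertex. A factorization of $u$ gives a perfect matching of $\widehat G[U]$. Denote the partner of $a\in U$ by $a^*$.

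Let $H$ be the graph on $X$ in which two distinct vertices are adjacent if they are joined by an alternating path with interior in $U$. Such a path may be a single edge.
\end{setting}

By the augmenting path theorem, $J$ is generated in degree $2$. Moreover, distinct copies of $z$ and $z'$ are adjacent in $H$ exactly when $zz'\in J$. This includes the case $z=z'$.

\begin{lemma}\label{l:cochordal}
In Setting~\ref{set:local}, the graph $H$ is co-chordal.
\end{lemma}

\begin{proof}
Suppose that $C$ is an induced cycle of length at least $4$ in the complement of $H$. For $z\in C$, let $D(z)$ be the set of endpoints of alternating paths of even length that start at $z$ and stay in $U\cup\{z\}$. Thus $z\in D(z)$. Adjacency below refers to $\widehat G$ unless $H$ is mentioned.

We first show that $D(z)$ is independent. Let $b,b'$ be the neighbors of $z$ on the cycle. They are adjacent in $H$, so they are joined by an alternating path $\rho$. Suppose that a vertex of $D(z)$ lies on $\rho$ or has a neighbor on $\rho$. Then some alternating path from $z$ reaches $\rho$, and it first does so along an edge outside the matching. Continuing along $\rho$ in the appropriate direction shows that $zb$ or $zb'$ is an edge of $H$, which is false. So an edge inside $D(z)$ would form a gap with any edge of $\rho$.

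It follows that, for $z\in C$,
\begin{equation}\label{eq:closed}
\text{if $c\in U$ has a neighbor in $D(z)$, then $c^*\in D(z)$.}
\end{equation}
Indeed, take an even alternating path from $z$ to that neighbor. If it avoids $c$, extend it by $c$ and $c^*$. If it contains $c$, then $c\notin D(z)$ by independence, so $c^*$ is the next vertex on the path.

Fix a matching edge $aa^*$, and set
\[
A=\{z\in C:a\in D(z)\},\qquad A^*=\{z\in C:a^*\in D(z)\}.
\]
These sets are disjoint, and they have two further properties.

First, each $z\in A$ is adjacent in $H$ to each $z'\in A^*$. To see this, take an alternating path $z',c_1,c_1^*,\ldots,c_k,c_k^*$ with $c_k=a$. Since $c_k\in D(z)$, repeated use of \eqref{eq:closed} gives $c_1\in D(z)$. As $c_1$ is adjacent to $z'$, we get $zz'\in E(H)$.

Second, every edge $bb'$ of $H[C]$ has an endpoint in $A\cup A^*$. All vertices of an alternating path $\rho$ from $b$ to $b'$ lie in $D(b)\cup D(b')$. If $aa^*$ lies on $\rho$, we are done. Otherwise $a$ or $a^*$ has a neighbor on $\rho$ by gapfreeness, and \eqref{eq:closed} applies.

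By the second property, $C\setminus(A\cup A^*)$ is a clique of the cycle, so $A\cup A^*$ is connected in the cycle. By the first, no edge of the cycle joins $A$ to $A^*$. Hence one of the two sets is empty, say $A^*$.

An alternating path between two vertices of $C$ that used $aa^*$ would make both sets nonempty. Since $aa^*$ was arbitrary, $H[C]=\widehat G[C]$. By \eqref{eq:closed}, the vertex $a$ has no neighbor in $C$. So $\widehat G-N[a]$ is not co-chordal, a contradiction.
\end{proof}

\begin{lemma}\label{l:colon}
In Setting~\ref{set:local}, the set $(J:x)\setminus J$ is $1$-filtered for every variable $x$. Consequently, $J$ is $2$-filtered.
\end{lemma}

\begin{proof}
Put $P=\{z\in V(G):xz\in J\}$, so that $(J:x)\setminus J=(P)\setminus J$. We show by induction on $|W|$ that $((P)\setminus J)\cap\mon W$ is $1$-filtered. We may assume that $W$ meets $P$.

Restrict the complement of $H$ to three copies of each vertex of $W$ and one further copy of $x$. By Lemma~\ref{l:cochordal} and Dirac's theorem, a copy of some $z\in P\cap W$ is simplicial in this graph. Let $Z=\{z'\in W:zz'\notin J\}$. The neighborhood of the simplicial vertex contains at least two copies of each vertex of $Z$. So no generator of $J$ lies in $\mon Z$.

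Therefore the multiples of $z$ in $\mon W\setminus J$ form the cone $z\mon Z$. Place it first and apply induction to $W\setminus\{z\}$. The last assertion follows from Lemma~\ref{l:variable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
We begin with the square. By Lemma~\ref{l:variable}, it suffices to show that $M=(I^2:x)\setminus I^2$ is $3$-filtered for each $x$. Every monomial of $M$ is divisible by an edge. Order the edges arbitrarily, and partition $M$ by the first edge $e$ dividing a monomial.

If $em\notin I^2$, then every edge dividing $em$ meets $e$. So $e$ is the first such edge exactly when $m\in\mon{Z_e}$, where $Z_e$ omits the variables $e'/\gcd(e,e')$ for all earlier edges $e'$ meeting $e$. With $J=I^2:e$, the part of $M$ belonging to $e$ is
\[
e\cdot\bigl(((J:x)\setminus J)\cap\mon{Z_e}\bigr).
\]
It is $3$-filtered by Lemma~\ref{l:colon}.

Now suppose that $I^q$ is $2q$-filtered. Its cones $u\mon Z$ induce an admissible partition of $I^{q+1}$ into the sets $u\cdot((I^{q+1}:u)\cap\mon Z)$. Each of these is $(2q+2)$-filtered by Lemma~\ref{l:colon}.
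\end{proof}

\section{Adding a graph inside an independent set}\label{s:adding}

The preservation theorem of \cite[Section~1]{EHHKM} adds one edge at a time, and each intermediate graph must be gapfree. We need to add many edges at once. For this purpose we carry an extra condition along with linear quotients of the square.

\begin{definition}
A graph $G$ has \emph{property} (Q) if $I(G)^2$ has linear quotients and $(P)I(G)$ has linear quotients for every vertex cover $P$ of $G$.
\end{definition}

A graph with property (Q) is gapfree by \eqref{eq:MV}. The next two lemmas supply the graphs from which our construction starts.

\begin{lemma}\label{l:localQ}
Every gapfree, locally linear graph $G$ has property {\rm(Q)}.
\end{lemma}

\begin{proof}
The square is covered by Theorem~\ref{t:local}. Let $P$ be a vertex cover, and form $G'$ by adding a vertex $x$ with neighborhood $P$. This vertex is simplicial in the complement of $G'$, so $G'$ is gapfree and locally linear.

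Since $I(G)^2\subseteq(P)I(G)$, for each $y\in P$ we have
\[
(P)I(G):y=(I(G')^2:xy)\cap\mon{V(G)} .
\]
This ideal is $2$-filtered by Lemma~\ref{l:colon}. Partitioning $(P)I(G)$ by the first variable of $P$ dividing a monomial now shows that it is $3$-filtered.
\end{proof}

\begin{lemma}\label{l:isolated}
Adding isolated vertices preserves property {\rm(Q)}.
\end{lemma}

\begin{proof}
Let $G$ be a graph on $V$ with property (Q), and let $R$ be a set of new isolated vertices. The square is unaffected. A vertex cover of the new graph has the form $P\cup P'$, where $P$ covers $G$ and $P'\subseteq R$. Regard $I=I(G)$ and $(P)I$ as subsets of $\mon V$. The product to be considered has the admissible partition
\[
(P)I\cdot\mon R\ \sqcup\ \bigl(I\setminus(P)I\bigr)\cdot\bigl((P')\cap\mon R\bigr).
\]
So it suffices to show that $I\setminus(P)I$ is $2$-filtered.

A monomial in $I\setminus(P)I$ has degree $2$ or $1$ in the variables of $P$. Those of degree $2$ form the cones $bb'\mon{V\setminus(P\cup N(b)\cup N(b'))}$, where $bb'$ is an edge inside $P$. Those of degree $1$ form the sets $b\cdot((N(b))\cap\mon{V\setminus P})$, where $b\in P$. Listing the former before the latter gives an admissible partition into $2$-filtered sets.
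\end{proof}

\begin{theorem}\label{t:adding}
Let $G_0$ be a graph, let $W$ be an independent set of $G_0$, and let $H$ be a graph on $W$. Suppose that, for every vertex $y\notin W$, the set $P_y=N_{G_0}(y)\cap W$ is a vertex cover of $H$. If $G_0$ and $H$ have property {\rm(Q)}, then so does $G=G_0\cup H$.
\end{theorem}

\begin{proof}
Write $I_0=I(G_0)$ and $I=I(G)$, and regard $I(H)$ and its products as subsets of $\mon W$. Call a variable \emph{external} if it is not in $W$. By hypothesis, every external variable is adjacent in $G_0$ to an endpoint of every edge of $H$.

\medskip\noindent
\textbf{The square.}
It suffices to show that $M=I^2\setminus I_0^2$ is $4$-filtered. Partition $M$ according to the product of the external factors of a monomial, listing products of larger degree first. This partition is admissible.

The part with no external factor is $I(H)^2$. The part with the single external factor $y$ is
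\[
y\cdot\bigl((P_y)I(H)+I(H)^2\bigr)=y\cdot(P_y)I(H).
\]
These sets are $4$-filtered because $H$ has property (Q).

Suppose that $m\in M$ has at least two external factors, counted with multiplicity. Choose $bb'\in E(H)$ and $e\in E(G)$ with $bb'e\mid m$. If $e\in E(H)$, then we can pair one external factor with an endpoint of $bb'$ and another with an endpoint of $e$. This gives $m\in I_0^2$. So $e\in E(G_0)$. An external factor of $m/e$ could be paired with $b$ or $b'$, again giving $m\in I_0^2$. Hence $m$ has exactly two external factors $y,y'$, and $e=yy'$.

Say $b\in P_y$. Since $m\notin I_0^2$, we have $b'\notin P_{y'}$, and so $b\in P_{y'}$. For the same reason, $m/(yy'b)$ has no factor in $P_y\cup P_{y'}$. The part belonging to $yy'$ is therefore contained in the union of the sets
\[
yy'b\cdot\bigl((N_H(b))\cap\mon{W\setminus(P_y\cup P_{y'})}\bigr),\qquad b\in P_y\cap P_{y'} .
\]
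Conversely, these sets lie in $M$, since the only edges of $G_0$ dividing one of their monomials are those of the triangle $yy'b$. They are $4$-filtered, and there is no divisibility between sets with different $b$. Thus $M$ is $4$-filtered.

\medskip\noindent
\textbf{Products with a vertex cover.}
Let $P$ be a vertex cover of $G$. It suffices to show that $M=(P)I\setminus(P)I_0$ is $3$-filtered. The monomials of $M$ without external factors form the $3$-filtered set $(P\cap W)I(H)$, which we place last.

Let $m\in M$ have an external factor $y$. Write $m=p\cdot bb'\cdot m'$, where $p\in P$, $bb'\in E(H)$ and $b\in P_y$. Since $yb\in I_0$, the monomial $m/(yb)$ has no factor in $P$. Hence $p=y$, $b'\notin P$ and $b\in P$. The monomial $m'$ has no external factor, as such a factor could be paired with $b$ or $b'$. Also, $b'm'$ has no factor $z\in P_y$, as otherwise $b\cdot yz$ would divide $m$. So $m$ lies in one of the sets
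\[
yb\cdot\bigl((N_H(b))\cap\mon{W\setminus(P\cup P_y)}\bigr),\qquad y\in P\setminus W,\quad b\in P\cap P_y .
\]
Conversely, these sets lie in $M$. They are $3$-filtered, and there is no divisibility between different ones. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:blocks}}\label{s:blocks}

Call a graph $G$ \emph{$d$-robust} if $G-N[F]$ has an edge for every independent set $F$ with $|F|\leq d$. Equivalently, every such $F$ lies in at least two maximal independent sets. This is the usual obstruction to $d$-collapsibility of a simplicial complex; see \cite{MT,BF}. We use it to show that certain partial orderings cannot be completed. Partial shellings of skeleta of simplices that cannot be completed were first found by Bolognini and Sentinelli \cite{BS}.

The main step is to increase robustness while keeping property (Q).

\begin{lemma}\label{l:robust}
For every $d\geq0$ there is a $d$-robust graph with property {\rm(Q)}.
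\end{lemma}

\begin{proof}
For $d=0$, take a single edge. Suppose that $H$ is $d$-robust and has property (Q). Let $F_1,\ldots,F_r$ be its maximal independent sets.

Free groups are residually finite. So there is a finite group $\Gamma$ generated by elements $g_1,\ldots,g_r$ in which no nonempty reduced word of length at most $11$ is trivial. In its Cayley graph, with edges $\{t,tg_i\}$, every ball of radius $5$ induces a tree.

Our vertex set is $V(H)\times\Gamma$. For $t\in\Gamma$, let $H_t$ be the copy of $H$ on $V_t=V(H)\times\{t\}$, and put
\[
R_t=\bigcup_{i=1}^rF_i\times\{tg_i\},\qquad W_t=V_t\sqcup R_t .
\]
For $t'\neq t$, the set $V_t\cap W_{t'}$ is empty or of the form $F_i\times\{t\}$. Thus
\begin{equation}\label{eq:private}
\text{no edge of $H_t$ is contained in $W_{t'}$ when $t'\neq t$.}
\end{equation}
Let $G_0$ be the graph in which two vertices are adjacent when no $W_t$ contains both. Put $G=G_0\cup\bigcup_tH_t$.

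\medskip\noindent
\textbf{Step 1: the graph $G_0$.}
For a vertex $p=(v,t)$, the set
\[
T(p)=\{t'\in\Gamma:p\in W_{t'}\}=\{t\}\cup\{tg_i^{-1}:v\in F_i\}
\]
is a star with center $t$ in the Cayley graph. The complement of $G_0$ is the intersection graph of these stars. If $p'$ is within distance $2$ of $p$ in this complement, then $T(p')$ lies in the ball of radius $5$ about $t$.

Intersection graphs of subtrees of a tree are chordal \cite{Gav}. So the vertices within distance $2$ of $p$ induce a chordal subgraph of the complement of $G_0$. It follows that $G_0$ is gapfree and locally linear, and it has property (Q) by Lemma~\ref{l:localQ}. Moreover, pairwise intersecting subtrees of a tree have a common vertex. Hence
\begin{equation}\label{eq:helly}
\text{every independent set of $G_0$ is contained in some $W_t$.}
\end{equation}

\medskip\noindent
\textbf{Step 2: $G$ has property (Q).}
We add the graphs $H_t$ one after another. By \eqref{eq:private}, the set $W_t$ is still independent when the turn of $H_t$ comes. By Lemma~\ref{l:isolated}, the graph $H_t$ has property (Q) when regarded as a graph on $W_t$.

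Let $y\notin W_t$ and $bb'\in E(H_t)$. If $y$ were adjacent in $G_0$ to neither $b$ nor $b'$, then \eqref{eq:helly} would put $y,b,b'$ in some $W_{t'}$ with $t'\neq t$. This contradicts \eqref{eq:private}. So Theorem~\ref{t:adding} applies at every stage.

\medskip\noindent
\textbf{Step 3: $G$ is $(d+1)$-robust.}
Let $F$ be independent in $G$, with $|F|\leq d+1$. By \eqref{eq:helly}, it lies in some $W_t$. If $F\subseteq V_t$, then $F\subseteq F_i\times\{t\}$ for some $i$, and so $F\subseteq R_{tg_i^{-1}}$. We may therefore choose $t$ so that
\[
F\subseteq W_t\qquad\text{and}\qquad|F\cap V_t|\leq d .
\]
Then $H_t-N[F\cap V_t]$ has an edge. By \eqref{eq:private}, the vertices of $R_t$ are isolated in $G[W_t]$. So this edge lies in $G-N[F]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:blocks}]
Take three disjoint copies of a $d$-robust graph with property (Q). Let $G$ be obtained by joining every two vertices in different copies, and write $I=I(G)$. A complete tripartite graph has property (Q) by Lemma~\ref{l:localQ}. Three applications of Theorem~\ref{t:adding} show that $G$ has it too. So $G$ is gapfree and $I^2$ has linear quotients. Every independent set lies in one copy, so $G$ is also $d$-robust.

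\medskip\noindent
\textbf{Parts (a) and (b).}
Consider a linear quotients ordering of $I^s$, where $2\leq s\leq d$. In (a), write $e=xy$. In (b), let $y$ be any vertex other than $x$. Let $W$ be the vertex set of a copy containing neither $x$ nor $y$, and put $w=xy^{s-1}$.

For every $f\in\mon W$ of degree $s$ with independent support, $wf$ is a generator of $I^s$. Let $u=wf$ be the first generator of this form. By robustness, there is an edge $bb'$ inside $W$ such that $fb$ and $fb'$ both have independent support.

Every edge dividing $ub$ contains $x$ or $y$, and $\deg w=s$. So every generator dividing $ub$ has the form $wf'$ with $f'\mid fb$. None of these precedes $u$, and hence $ub$ lies in the cone of $u$. The same holds for $ub'$, and therefore for $ubb'$. By Lemma~\ref{l:cones}, the generator $u$ precedes every other generator dividing $ubb'$.

For (a), choose $f'\mid f$ of degree $s-2$. Then $xy\cdot bb'\cdot y^{s-2}f'$ is a generator of $eI^{s-1}$ dividing $ubb'$. But $u\notin eI^{s-1}$, since $y^{s-2}f\notin I^{s-1}$. So the generators of $eI^{s-1}$ do not come first.

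For (b), choose $f'\mid f$ of degree $s-1$. Then $bb'\cdot y^{s-1}f'$ is a generator of $I(G-x)^s$ dividing $ubb'$, while $x\mid u$. So the generators of $I(G-x)^s$ do not come first.

\medskip\noindent
\textbf{Part (c).}
Suppose that a monomial order, read in either direction, induces a linear quotients ordering of $I^s$. Let $e=xy$ be the first edge in this order, and put $L=G-N[x]$.

Let $m\in\mon{V(L)}$, and consider a product of $s$ edges dividing $e^{s-1}m$. Each of its edges either contains $y$ or lies in $L$, so at least one of them, say $e'$, lies in $L$. The generator $e^{s-1}e'$ also divides $e^{s-1}m$, and it comes no later than the given product. Thus every cone meeting $e^{s-1}\mon{V(L)}$ has an apex of the form $e^{s-1}e'$ with $e'\in E(L)$.

Intersecting the cones with $e^{s-1}\mon{V(L)}$ shows that $I(L)$ is $2$-filtered. By Fr\"oberg's theorem, $L$ is co-chordal. However, $G$ is $2$-robust, so $L$ is nonempty and $L-N[v]$ has an edge for every $v\in V(L)$. The complement of $L$ therefore has no simplicial vertex, contradicting Dirac's theorem.
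\end{proof}

\section{Further directions}

The proof of Theorem~\ref{t:square} is specific to the square. There a single variable $w$ lowers the degree to $3$, so that the attached cells are triangles and the fundamental group is visible.

\begin{question}\label{q:higher}
Let $q\geq3$. If $I(G)^q$ has a linear resolution over every field, must it have linear quotients?
\end{question}

By \eqref{eq:reg}, a positive answer would prove \cite[Conjecture~1.2]{EFHHKM}. We do not know the answer to the following weaker question either.

\begin{question}\label{q:bounded}
Is there a function $f$ such that $I(G)^q$ has linear quotients whenever $G$ is gapfree, $\reg I(G)\leq r$ over every field, and $q\geq f(r)$?
\end{question}

The graphs in Theorem~\ref{t:blocks} have $\reg I(G)=3$ for every $d$. So none of the three kinds of ordering in that theorem can give a positive answer to either question.

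\end{document}
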